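\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bem}{\mathcal{BEM}^{Y_0,Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\sG}{{\sf G}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sH}{{\sf H}}
\newcommand{\sK}{{\sf K}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sD}{{\sf D}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\DM}{\mathrm{DM}}

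\begin{document}
\pagestyle{plain}
\title{Spherical subgroups and the fibers of Barbasch-Evens-Magyar varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Barbasch-Evens-Magyar variety maps onto a symmetric orbit closure, with smooth general fiber [L.~Escobar-B.~J.~Wyser-A.~Yong '17]. We study every fiber, for every spherical subgroup, and prove that its motive \emph{with integer coefficients} is a direct sum of Tate motives. Its homology is therefore torsion-free and equal to its Chow group. We also show that it is homotopy equivalent to a complex with only even-dimensional cells. The proof rests on a characterization of spherical subgroups: they are those for which all fibers of all equivariant maps from smooth projective varieties to the flag variety have integral Chow motives. For ${\sf GL}_p\times{\sf GL}_q$ we obtain generators of the integral cohomology ring of each fiber.
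\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected complex reductive group $\sG$, with flag variety $X=\sG/\sB$. A closed connected subgroup $\sH$ is {\bf spherical} if it has finitely many orbits on $X$. The basic examples are $\sB$ itself and the identity component $\sK$ of the fixed group of an involution. One studies the singularities of $\sH$-orbit closures by mapping towers of $\PP^1$-bundles onto them. The rational cohomology of the fibers is tied to Kazhdan-Lusztig-Vogan polynomials. The theory of parity sheaves (D.~Juteau-C.~Mautner-G.~Williamson \cite{JMW}) also calls for control of the torsion in their integral cohomology.

In 1994, D.~Barbasch-S.~Evens \cite{BE} built such towers for $\sK$. In 2017, L.~Escobar-B.~J.~Wyser-A.~Yong \cite{EWY} presented them as iterated fiber products, the \emph{Barbasch-Evens-Magyar varieties} (BEM varieties). Their main theorem \cite[Theorem~3.3]{EWY} identifies the two constructions, and shows that the fibers over the open orbit of the image are smooth of the expected dimension. It does not address the other fibers, which may be singular and reducible.

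For $\sH=\sB$ the towers are the Bott-Samelson varieties, and S.~Gaussent \cite{Gaussent} and M.~H\"arterich \cite{Haerterich} decomposed all fibers into affine spaces. For $\sH=\sK$, the closest results in the literature known to us are:
\begin{enumerate}
\item[(I)] the vanishing of odd local intersection cohomology, due to G.~Lusztig-D.~Vogan \cite{LV}, with a geometric proof by J.~G.~M.~Mars-T.~A.~Springer \cite{MS};
\item[(II)] the pointwise purity of Bott-Samelson motives, due to W.~Soergel-R.~Virk-M.~Wendt \cite{SVW};
\item[(III)] S.~Larson-A.~Romanov's formula for the cohomology of fibers of resolutions \cite{LR}; and
\item[(IV)] W.~Graham-M.~Jeon-S.~Larson's analysis of a family of resolutions for ${\sf GL}_p\times {\sf GL}_q$, whose fibers are products of projective lines \cite{GJL}.
\end{enumerate}
The general results (I)--(III) use coefficients of characteristic zero. Moreover, the proofs in \cite{MS,SVW} contract a slice to each orbit by a one-parameter subgroup. For other spherical subgroups there may be no such contraction (Example~\ref{ex:noslice}).

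This paper treats \emph{all} spherical subgroups, over $\Z$. Call a projective variety {\bf pure} if its integral motive is a Chow motive, as it is when the variety is smooth. We prove:
\begin{itemize}
\item $\sH$ is spherical if and only if every fiber of every $\sH$-equivariant map from a smooth projective variety to $X$ is pure (Theorem~\ref{thm:pure});
\item the integral motive of every fiber of a BEM variety is a direct sum of Tate motives, so that its homology is free, even and isomorphic to its Chow group (Theorem~\ref{thm:main}(I));
\item every such fiber is homotopy equivalent to a finite complex with only even-dimensional cells (Theorem~\ref{thm:main}(II)); and
\item each component of the general fiber is a compactification of an affine space (Theorem~\ref{thm:main}(III)).
\end{itemize}
The word defining the BEM variety need not be reduced, and the tower may start from any smooth orbit closure. No prime is inverted. The homological statement is the counterpart of the theorem of C.~De~Concini-G.~Lusztig-C.~Procesi \cite{DLP} on Springer fibers. When the generic stabilizer is connected, as for ${\sf GL}_p\times{\sf GL}_q$, we also show that the integral cohomology ring of each fiber is a quotient of that of the BEM variety (Theorem~\ref{thm:onto}).

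Two arguments take the place of slices. Purity is proved by descending from the open orbit, using the integral weights of H.~Gillet-C.~Soul\'e \cite{GS} and M.~Bondarko \cite{Bondarko}. To pass from purity to Tate motives we localize at a one-parameter subgroup, one prime at a time. This step (Proposition~\ref{prop:smith}) is an integral form of an observation of R.~Virk \cite[Section~8]{Virk}.

A paving of each fiber by affine spaces would be stronger than Theorem~\ref{thm:main}(I). We do not construct one, and we do not know whether one exists for every spherical subgroup.

\section{Background on $\sH$-orbits and motives}\label{sec:background}

A variety is a reduced separated scheme of finite type over $\C$; it may be reducible. Fibers and fixed loci carry their reduced structure.

\subsection{$\sH$-orbits}
Let $\sH$ be spherical. For each minimal parabolic subgroup $\sP_j\supsetneq\sB$ let $\pi_j:X\to\sG/\sP_j$ be the projection. A {\bf $j$-line}, or just a {\bf line}, is a fiber $\ell\cong\PP^1$ of $\pi_j$. Write $\sH_x$ and $\sH_\ell$ for the stabilizers of a point and of a line. The $\sH_\ell$-orbits on $\ell$ are the nonempty intersections of $\ell$ with $\sH$-orbits, so the image of $\sH_\ell$ in ${\rm Aut}(\ell)$ is infinite. This leaves four well-known types (see \cite{Knop,MS}):
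\begin{itemize}
\item[(G)] the image is ${\rm Aut}(\ell)$;
\item[(U)] the image fixes a point $0\in\ell$ and contains all translations of the affine line $\ell\setminus\{0\}$;
\item[(T)] the image is a maximal torus;
\item[(N)] the image is the normalizer of a maximal torus.
\end{itemize}
In the last two cases, $0$ and $\infty$ denote the fixed points of the torus.

\begin{lemma}\label{lem:ascent}
If $\sH x$ is not open in $X$, there is a line $\ell\ni x$ whose open $\sH_\ell$-orbit does not contain $x$. Any $y$ in this open orbit has $\dim\sH y=\dim\sH x+1$.
\end{lemma}
\begin{proof}
If there is no such line, then $Y=\overline{\sH x}$ satisfies $\pi_j^{-1}\pi_j(Y)=Y$ for all $j$, so $Y=X$. For the second assertion, compare the fibers of $\sH x$ and $\sH y$ over their common image in $\sG/\sP_j$.
\end{proof}

Let $\sD$ be a closed subgroup of a torus of $\sH$. Denote by $\sG_\sD$ and $\sH_\sD$ the identity components of its centralizers in $\sG$ and $\sH$. The group $\sG_\sD$ is reductive. If $\sD$ is the image of a cocharacter $\lambda$, we write $\sG_\lambda$ and $\sH_\lambda$. The next lemma is standard.

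\begin{lemma}\label{lem:centralizer}
Let $\sP$ be a parabolic subgroup and $\mathcal O\subseteq \sG/\sP$ an $\sH$-orbit. The components of $\mathcal O^\sD$ are $\sH_\sD$-orbits. The components of $(\sG/\sP)^\sD$ are partial flag varieties of $\sG_\sD$, and full flag varieties if $\sP=\sB$. The subgroup $\sH_\sD$ is spherical in $\sG_\sD$.
\end{lemma}
\begin{proof}
The locus $\mathcal O^\sD$ is smooth. Its tangent space at a point is the image of ${\rm Lie}(\sH)^\sD={\rm Lie}(\sH_\sD)$, since taking $\sD$-invariants is exact. Thus all $\sH_\sD$-orbits in $\mathcal O^\sD$ are open. The same argument applies to $\sG$ acting on $\sG/\sP$. Here the orbits are projective, so their stabilizers are parabolic; for $\sP=\sB$ they are also solvable. Finally, $X^\sD$ is a finite union of loci $\mathcal O^\sD$.
\end{proof}

\subsection{Motives}
Let $\DM$ be V.~Voevodsky's triangulated category of geometric motives over $\C$, with coefficients in $\Z$. Each variety $V$ has a motive with compact support $M^c(V)\in\DM$, which is its ordinary motive if $V$ is projective. Put $M\{i\}=M(i)[2i]$. We use the following facts. For (M1)--(M4) see \cite[Section~4]{Voevodsky} and \cite[Section~5]{Totaro}.
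\begin{itemize}
\item[(M1)] A closed subset $V'\subseteq V$ with complement $U$ gives a distinguished triangle $M^c(V')\to M^c(V)\to M^c(U)\to M^c(V')[1]$.
\item[(M2)] $M^c(V\times W)=M^c(V)\otimes M^c(W)$. If $E\to V$ is Zariski locally trivial with fiber $\A^d$, then $M^c(E)\cong M^c(V)\{d\}$.
\item[(M3)] $\Hom(\Z\{i\},M^c(V))$ is the Chow group $\CH_i(V)$, compatibly with proper pushforward and exterior products.
\item[(M4)] The {\bf Chow motives} are the direct summands of the objects $M^c(S)\{i\}$, for $S$ smooth and projective. They are closed under duals and tensor products, and $\Hom(M,N[1])=0$ for Chow motives $M,N$.
\item[(M5)] \cite[Sections~6.5--6.6]{Bondarko} There are classes $\DM_{\leq k}=\DM_{\leq0}[k]$, increasing with $k$, and $\DM_{\geq k}=\DM_{\geq 0}[k]$, decreasing with $k$. They are closed under extensions and direct summands, and $\DM_{\leq0}\cap\DM_{\geq0}$ is the class of Chow motives. (We use homological indexing.)
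\item[(M6)] \cite{Lecomte} The Betti realization, in its covariant form, is an exact functor $\DM\to D^b(\Z)$. It sends $\Z\{i\}$ to $\Z[2i]$ and the motive of a projective variety to its singular chain complex, and it induces the cycle map on Chow groups.
\end{itemize}

Write $\wt(V)\leq k$ if $M^c(V)\in\DM_{\leq k}$. Rotating the triangle in (M1) gives
\begin{align}
\wt(V')\leq k,\ \ \wt(U)\leq k&\implies\wt(V)\leq k,\label{eq:w1}\\
\wt(V)\leq k,\ \ \wt(U)\leq k+1&\implies\wt(V')\leq k,\label{eq:w2}\\
\wt(V)\leq k+1,\ \ \wt(V')\leq k&\implies\wt(U)\leq k+1.\label{eq:w3}
\end{align}
The twists $\{d\}$ preserve the classes in (M5), so the bundles in (M2) do not change weights. Every $M^c(V)$ lies in $\DM_{\geq0}$. This follows from (M1) by induction on the dimension, using a smooth projective compactification of a smooth dense open subset. Hence $M^c(V)$ is a Chow motive if and only if $\wt(V)\leq0$. In that case we call $V$ {\bf pure}, whether or not it is projective.

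We call $V$ {\bf Tate} if $M^c(V)$ is a finite direct sum of motives $\Z\{i\}$. Since $\Hom(\Z\{i\},\Z\{j\})$ is $\Z$ for $i=j$ and zero otherwise, a direct summand of such a sum is again such a sum. By (M4), if $V'$ and $U$ in (M1) are Tate, so is $V$.

We also need the theorem of A.~Bia\l ynicki-Birula \cite{BB} (see also \cite{Brosnan}). Let $\Gm$ act on a smooth projective variety. Then the attracting sets of the fixed components are the successive differences of a filtration by closed subsets. Each is a Zariski locally trivial equivariant bundle over its fixed component, whose fiber is a representation with positive weights. By (\ref{eq:w1}), \emph{a locally closed union of attracting sets is pure}.

\begin{example}\label{ex:noslice}
Write $\C^5=W_1\oplus L\oplus W_2$, where $W_1,W_2$ are symplectic planes. Then $\sH={\sf Sp}(W_1\oplus W_2)\times{\sf GL}(L)$ is spherical in ${\sf GL}_5$ \cite{Kraemer}. A maximal torus of $\sH$ acts on $L$ with weight $\epsilon_0$ and on $W_i$ with weights $\pm\epsilon_i$. Let $x$ be a fixed flag refining $W_1\subset W_1\oplus L$. The normal space to $\sH x$ contains $\Hom(W_1,L)\oplus\Hom(L,W_2)$, whose weights $\epsilon_0\pm\epsilon_1$ and $-\epsilon_0\pm\epsilon_2$ add up to zero. So no cocharacter of $\sH_x$ contracts a slice at $x$.\qed
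\end{example}

\section{Purity of fibers}\label{sec:purity}

\begin{theorem}\label{thm:pure}
Let $\sH$ be a closed connected subgroup of $\sG$.
\begin{itemize}
\item[(I)] Suppose $\sH$ is spherical. Let $Z$ be a smooth projective $\sH$-variety, $\sP$ a parabolic subgroup and $f:Z\to\sG/\sP$ an equivariant morphism. Then every fiber of $f$ is pure.
\item[(II)] If $\sH$ is not spherical, some equivariant morphism from a smooth projective $\sH$-variety to $X$ has a fiber that is not pure.
\end{itemize}
\end{theorem}
\begin{proof}
For (I), replacing $Z$ by $Z\times_{\sG/\sP}X$ reduces us to $\sP=\sB$. Write $F_x=f^{-1}(x)$ and $F_\ell=f^{-1}(\ell)$.

Along a line of type (T) or (N), the fibers are twisted by a finite group. We build these twists into the induction. If $\Gamma$ is a finite subgroup of a group $\sD$ and acts on a quasi-projective variety $V$, let $\sD\times^\Gamma V$ be the quotient of $\sD\times V$ by $(d\gamma,v)\sim(d,\gamma v)$. Part (I) is the case $\sD=\{1\}$ of the following.

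\begin{claim}\label{claim:twist}
Let $x\in X$. Let $\Gamma$ be a finite subgroup of a diagonalizable group $\sD$ of dimension $r$, acting on $F_x$ through a homomorphism $\rho:\Gamma\to\sH_x$. Then $\wt(\sD\times^\Gamma F_x)\leq r$.
\end{claim}

We prove the claim by induction on the codimension of $\sH x$, for all $Z,f,\sD,\Gamma,\rho$ at once.

\medskip\noindent
{\sf The open orbit:} By generic smoothness and equivariance, $F_x$ is smooth. The variety $E=\sD\times^\Gamma F_x$ is a disjoint union of copies of $\sD^0\times^{\Gamma\cap\sD^0}F_x$, so we may assume $\sD$ is a torus. Identify $\sD/\Gamma$ with $\Gm^r\subset(\PP^1)^r$. Equivariant completion and resolution give a smooth projective $\sD$-variety $\overline E$, containing $E$ as a dense open subset, with an equivariant map $g:\overline E\to(\PP^1)^r$ extending $E\to\Gm^r$. Since the latter map is proper, $g^{-1}(\Gm^r)=E$.

For $J\subseteq I\subseteq\{1,\ldots,r\}$ put
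\[E_{I,J}=g^{-1}\{a\in\A^r \mid a_i=0\text{ for }i\notin I,\ a_i\neq0\text{ for }i\in J\}.\]
Choose a cocharacter of $\sD$ whose image in $\Gm^r$ has positive exponents in the positions $I$ and negative exponents elsewhere. A point of $\overline E$ lies in $E_{I,\emptyset}$ exactly when its limit under this cocharacter lies over the origin. Each fixed component of $\overline E$ maps to a single point of $(\PP^1)^r$. So $E_{I,\emptyset}$ is a union of attracting sets, and is pure. For $i\in I\setminus J$, the variety $E_{I,J\cup\{i\}}$ is the complement in $E_{I,J}$ of the closed subset $E_{I\setminus\{i\},J}$. By (\ref{eq:w3}) and induction, $\wt(E_{I,J})\leq|J|$. Taking $I=J=\{1,\ldots,r\}$ gives $\wt(E)\leq r$.

\medskip
Now suppose $\sH x$ is not open, and let $\ell$ be a $j$-line as in Lemma~\ref{lem:ascent}. It has type (U), (T) or (N), and we may take $x=0$. The claim holds at each point $y$ of the open $\sH_\ell$-orbit. We use it for $f$, and also for the second projection
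\[f':Z\times_{\sG/\sP_j}X\to X.\]
The source of $f'$ is smooth and projective, and its fiber over $y$ is $F_\ell$, as an $\sH_y$-variety.

\medskip\noindent
{\sf Type (U):} Here $\sH_x=\sH_\ell$. The finite group $\Gamma$ acts on the affine line $\ell\setminus\{0\}$, so it fixes a point $y$ there. Since $\sH_x$ lies in a Borel subgroup, its unipotent elements form a normal subgroup. By Jordan decomposition this subgroup acts nontrivially on $\ell$. Its Lie algebra is spanned by eigenvectors of the abelian group $\Gamma$; choose one, $\nu$, that acts nontrivially on $\ell$. Then
\[\A^1\times F_y\longrightarrow F_\ell\setminus F_x,\qquad (t,z)\longmapsto\exp(t\nu)z\]
is a $\Gamma$-equivariant isomorphism, with $\Gamma$ acting linearly on $\A^1$. Thus $\sD\times^\Gamma(F_\ell\setminus F_x)$ is a line bundle over $\sD\times^\Gamma F_y$, and has weight at most $r$ by the claim for $f$ at $y$. The claim for $f'$ at $y$ gives $\wt(\sD\times^\Gamma F_\ell)\leq r$. Now apply (\ref{eq:w2}).

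\medskip\noindent
{\sf Types (T) and (N):} The group $\sH_x$ fixes $0$ and $\infty$, and acts on $\ell$ through a surjective character $\chi:\sH_x\to\Gm$. The linear form $d\chi$ is nonzero and $\Gamma$-invariant, so it is nonzero on ${\rm Lie}(\sH_x)^\Gamma$. Hence there is a cocharacter $\lambda$ of $\sH_x$ that commutes with $\rho(\Gamma)$ and has $\chi(\lambda(t))=t^n$ with $n>0$. Extend $\chi\circ\rho$ to a character $\psi$ of $\sD$, and define
\[\sD'=\{(d,t)\in\sD\times\Gm\mid\psi(d)t^n=1\},\qquad\Gamma'=\sD'\cap(\Gamma\times\Gm).\]
Then $\sD'$ is diagonalizable of dimension $r$, it surjects onto $\sD$, and $\Gamma'$ is finite. Let $\Gamma'$ act through $\rho'(\gamma,t)=\rho(\gamma)\lambda(t)$. This action is trivial on $\ell$, so $\rho'(\Gamma')\subseteq\sH_y$ for any $y\in\ell\setminus\{0,\infty\}$.

The group $\sD\times\Gm$ acts on $\sD\times^\Gamma F_\ell$, the second factor acting through $\lambda$. Its subgroup $\sD'$ is transitive on the base $\sD/\Gamma$. The stabilizer of the base point is $\Gamma'$, which acts on the fiber $F_\ell$ through $\rho'$. Therefore
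\begin{equation}\label{eq:twist1}
\sD\times^\Gamma F_\ell\cong\sD'\times^{\Gamma'}F_\ell.
\end{equation}
Likewise, $\sD\times\Gm$ is transitive on $\sD\times^\Gamma(\ell\setminus\{0,\infty\})$, and the stabilizer of $[1,y]$ is $\Gamma'$. Therefore
\begin{equation}\label{eq:twist2}
\sD\times^\Gamma\big(F_\ell\setminus(F_0\sqcup F_\infty)\big)\cong(\sD\times\Gm)\times^{\Gamma'}F_y.
\end{equation}
By the claim at $y$, the variety (\ref{eq:twist1}) has weight at most $r$, and its open subset (\ref{eq:twist2}) has weight at most $r+1$. By (\ref{eq:w2}), the complement $\sD\times^\Gamma(F_0\sqcup F_\infty)$ has weight at most $r$. The motive of $\sD\times^\Gamma F_0$ is a direct summand of the motive of this complement. This proves the claim, and (I).

\medskip
For (II), a subgroup with infinitely many orbits on $X$ has no dense orbit, by a theorem of M.~Brion and \`E.~Vinberg (see \cite{Knop}). By Rosenlicht's theorem there is then a nonconstant $\sH$-invariant rational function $u$. Let $X'$ be the $\sH$-stable open set on which $u$ is a smooth map to $\A^1$. Adding a constant, assume $u(x_0)=0$ for some $x_0\in X'$. The hypersurface
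\[Z'=\{(x,[a:b:c])\in X'\times\PP^2\mid b^2c=a^3+a^2c+u(x)c^3\}\]
is smooth and $\sH$-stable. Let $Z$ be an equivariant resolution of its closure in $X\times\PP^2$ that is an isomorphism over $Z'$. The fiber of $Z$ over $x_0$ is a nodal cubic. Its motive is $\Z\oplus\Z[1]\oplus\Z\{1\}$, which is not a Chow motive by (M4).
\end{proof}

\section{Fibers of Barbasch-Evens-Magyar varieties}\label{sec:main}

From now on $\sH$ is spherical. The following is \cite[Definition~3.2]{EWY} when $\sH=\sK$ and $Y_0$ is a closed orbit.

\begin{definition}[Barbasch-Evens-Magyar variety]
Let $Y_0\subseteq X$ be a smooth $\sH$-orbit closure and $Q=(j_1,\ldots,j_N)$ any word. Set
\[\bem=Y_0\times_{\sG/\sP_{j_N}}X\times_{\sG/\sP_{j_{N-1}}}\cdots\times_{\sG/\sP_{j_1}}X,\]
and let $\varphi_Q:\bem\to X$ be the projection to the last factor.
\end{definition}

This variety is smooth, projective and irreducible, and $\varphi_Q$ is $\sH$-equivariant. Its image $Y$ is an orbit closure. If $Q=(j,Q')$ and $\ell$ is the $j$-line through $x$, then forgetting the last factor gives
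\begin{equation}\label{eq:peel}
\varphi_Q^{-1}(x)\cong\varphi_{Q'}^{-1}(\ell).
\end{equation}

\begin{theorem}\label{thm:main}
Let $F=\varphi_Q^{-1}(x)$, for any $x\in X$.
\begin{itemize}
\item[(I)] $F$ is Tate. In particular, $H_*(F;\Z)$ is free and vanishes in odd degrees, and the cycle maps $\CH_i(F)\to H_{2i}(F;\Z)$ are isomorphisms.
\item[(II)] Each connected component of $F$ is simply connected, and is homotopy equivalent to a finite CW complex with only even-dimensional cells.
\item[(III)] If $x$ lies in the open orbit of $Y$, then $F$ is smooth, and each of its components contains an affine space of dimension $\dim\bem-\dim Y$ as a dense open subset.
\end{itemize}
\end{theorem}

The proof needs three preliminary results. The first describes the fixed locus of a cocharacter $\lambda$ of $\sH$. By Lemma~\ref{lem:centralizer}, each component of $X^\lambda$ is equivariantly isomorphic to the flag variety $X_\lambda$ of $\sG_\lambda$. The isomorphism is unique, because Borel subgroups are self-normalizing.

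\begin{lemma}\label{lem:fixedBEM}
Each component of $(\bem)^\lambda$, together with its map to a component of $X^\lambda$, is $\sH_\lambda$-equivariantly isomorphic to a BEM variety for $(\sG_\lambda,\sH_\lambda)$, together with its map to $X_\lambda$.
\end{lemma}
\begin{proof}
A component of $Y_0^\lambda$ is smooth, irreducible, closed and $\sH_\lambda$-stable, so it is a smooth orbit closure. Now let $Q=(j,Q')$. Let $Z_1$ be a component of $(\mathcal{BEM}^{Y_0,Q'})^\lambda$, mapping to the component $C$ of $X^\lambda$. We determine the part of $(\bem)^\lambda$ lying over $Z_1$. The $j$-lines that meet $C$ are $\lambda$-stable, and $\sG_\lambda$ permutes them transitively. So $\lambda$ acts trivially on all of them or on none.

In the first case these lines lie in $C$ and are the fibers of the equivariant map $\pi_j|_C$. This map is therefore the projection $X_\lambda\to\sG_\lambda/\sP'$ for a minimal parabolic $\sP'$, and the part over $Z_1$ is $Z_1\times_{\sG_\lambda/\sP'}X_\lambda$.

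In the second case, the $j$-line through $c\in C$ has exactly one other fixed point $\sigma(c)$. The map $\sigma$ is $\sG_\lambda$-equivariant, so it is the identity once $C$ and $\sigma(C)$ are identified with $X_\lambda$. The part over $Z_1$ then consists of two copies of $Z_1$, each with its original map to $X_\lambda$.
\end{proof}

For a variety $V$ and a smooth projective variety $S$, define
\[\kappa_S(V)={\rm coker}\big(\CH_*(V)\otimes\CH_*(S)\longrightarrow\CH_*(V\times S)\big).\]
By (M2) and (M3), this is the value at $M^c(V)$ of an additive functor on $\DM$ that kills every $\Z\{i\}$. We have $\kappa_S(\A^d\times V)\cong\kappa_S(V)$. In the situation of (M1), the localization sequence for Chow groups gives an exact sequence
\begin{equation}\label{eq:rightexact}
\kappa_S(V')\longrightarrow\kappa_S(V)\longrightarrow\kappa_S(U)\longrightarrow0.
\end{equation}
The next lemma is a variant of B.~Totaro's criterion \cite[Theorem~4.1]{Totaro}, and uses the same decomposition of the diagonal.

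\begin{lemma}\label{lem:criterion}
Let $V$ be pure. If $\kappa_S(V)\otimes R=0$ for every $S$ and every prime field $R$, then $V$ is Tate.
\end{lemma}
\begin{proof}
Let $M=M^c(V)$. Its dual $M^\vee$ is a summand of some $M^c(S)\{i\}$. Regard ${\rm id}_M$ as an element of $\Hom(\Z,M\otimes M^\vee)$. Since $\kappa_S(V)$ is torsion, there is $n\geq1$ such that $n\cdot{\rm id}_M$ is a finite sum of products $a_k\otimes b_k$, with $a_k:\Z\{i_k\}\to M$ and $b_k:\Z\{-i_k\}\to M^\vee$. That is, $n\cdot{\rm id}_M$ factors through $\bigoplus_k\Z\{i_k\}$. Hence $n$ kills $\kappa_S(V)$. This group is also $p$-divisible for every prime $p$, so it is zero. We may thus take $n=1$, and $M$ is a summand of $\bigoplus_k\Z\{i_k\}$.
\end{proof}

R.~Virk \cite[Section~8]{Virk} observed that if the rational cohomology of a $\Gm$-variety is pure, and that of its fixed locus is of Tate type, then so is its own. Over $\Z$ we must also use the fixed loci of the finite subgroups $\mu_n$, as in P.~A.~Smith's theory.

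\begin{proposition}\label{prop:smith}
Let $F$ be a projective $\Gm$-variety such that $F^{\mu_n}$ is pure for every $n\geq1$. If $F^{\Gm}$ is Tate, then $F$ is Tate.
\end{proposition}
\begin{proof}
Fix $S$ and a prime field $R$. In this proof, Chow groups and $\kappa_S$ are tensored with $R$.

\begin{claim}\label{claim:localize}
Let $V$ be a pure projective $\Gm$-variety and $V'$ a closed stable subset. Suppose each point of $U=V\setminus V'$ has a finite stabilizer whose order is invertible in $R$. If $\kappa_S(V')=0$, then $\kappa_S(V)=0$.
\end{claim}
\noindent\emph{Proof of Claim:}
By Noetherian induction, $U$ has a finite filtration by closed stable subsets whose successive differences have the form $W\times\Gm/\mu_d$, with trivial action on $W$. (Take a smooth irreducible affine stable open subset. Shrink it so that it has a semi-invariant unit whose weight generates the group of all weights.) Each such $d$ is invertible in $R$. Let $m$ be the number of these strata.

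For a $\Gm$-variety $A$, let $A_m=(\A^{m+1}\setminus0)\times^{\Gm}A$. This is a bundle over $\PP^m$ with fiber $A$, trivial over the complement of any hyperplane. Let $h$ be the first Chern class of the pullback of $\mathcal O(1)$. If $A=W\times\Gm/\mu_d$, the pullback of $\mathcal O(d)$ is trivial, so $h$ acts by zero on $\CH_*(A_m\times S)$. By the localization sequence, $h^m$ acts by zero on $\CH_*(U_m\times S)$.

Let $\iota:V\to V_m$ be the inclusion of the fiber over the origin $o$ of a chart $\A^m\subset\PP^m$. Given $a\in\CH_*(V\times S)$, extend $[\A^m]\times a$ to a class $\tilde a\in\CH_*(V_m\times S)$. Intersecting with the $m$ coordinate hyperplanes through $o$ gives
\[\iota_*a=h^m\cap\tilde a.\]
So $\iota_*a$ restricts to zero on $U_m\times S$, and comes from $V'_m\times S$. Now $V'_m$ is filtered with differences $\A^k\times V'$, so $\kappa_S(V'_m)=0$ by (\ref{eq:rightexact}). Thus $\iota_*:\kappa_S(V)\to\kappa_S(V_m)$ is zero.

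On the other hand, $V_m\setminus\iota(V)$ is filtered with differences $\A^k\times V$ for $1\leq k\leq m$, so it is pure by (\ref{eq:w1}). By (M4), the map $M^c(V_m\setminus\iota(V))\to M^c(V)[1]$ vanishes. Hence $M^c(V)\to M^c(V_m)$ is split injective, and so is $\iota_*$. Therefore $\kappa_S(V)=0$.\qed

\medskip
If $R=\Q$, apply the claim to $V=F$ and $V'=F^{\Gm}$. If $R=\mathbb F_p$, apply it to $V=F^{\mu_{p^k}}$ and $V'=F^{\mu_{p^{k+1}}}$, with the action of $\Gm/\mu_{p^k}\cong\Gm$. Since $F^{\mu_{p^k}}=F^{\Gm}$ for large $k$, we can descend to $k=0$. In both cases $\kappa_S(F)=0$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\dim\sG$ and then on the length of $Q$. If $Q$ is empty, $F$ is a point or is empty. So let $Q=(j,Q')$, and put $Z=\mathcal{BEM}^{Y_0,Q'}$ and $f=\varphi_{Q'}$. By (\ref{eq:peel}) we identify $F$ with $f^{-1}(\ell)$, where $\ell$ is the $j$-line through $x$. In this way the whole group $\sH_\ell$ acts on $F$. For $y\in\ell$ write $F_y=f^{-1}(y)$.

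\medskip\noindent
{\sf Part (I):} Suppose $\ell$ has type (G) or (U). Then some one-dimensional unipotent subgroup of $\sH_\ell$ fixes a point $0\in\ell$ and is simply transitive on the complement. For $y\neq0$ it gives an isomorphism
\begin{equation}\label{eq:unipotent}
F\setminus F_0\cong\A^1\times F_y.
\end{equation}
Both $F_0$ and $F_y$ are Tate by induction, hence so is $F$.

Suppose $\ell$ has type (T) or (N). Choose a cocharacter $\lambda$ of $\sH_\ell$ that acts nontrivially on $\ell$, and let $\Gm$ act on $F$ through $\lambda$. For $\sD=\lambda(\mu_n)$, the locus $F^{\mu_n}$ is a fiber of
\[\pi_j\circ f:Z^\sD\longrightarrow(\sG/\sP_j)^\sD.\]
The source is smooth and projective. By Lemma~\ref{lem:centralizer}, Theorem~\ref{thm:pure}(I) for the pair $(\sG_\sD,\sH_\sD)$ applies over each component of the target. So $F^{\mu_n}$ is pure. Next, $F^{\Gm}=F_0^\lambda\sqcup F_\infty^\lambda$ is a disjoint union of fibers of BEM varieties for $(\sG_\lambda,\sH_\lambda)$, by Lemma~\ref{lem:fixedBEM}. Since $\lambda$ is not central, $\dim\sG_\lambda<\dim\sG$, and $F^{\Gm}$ is Tate by induction. Proposition~\ref{prop:smith} shows that $F$ is Tate.

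The statements about homology follow from (M3) and (M6).

\medskip\noindent
{\sf Part (II):} For any type of $\ell$, choose distinct points $0,\infty\in\ell$ whose complement lies in the open $\sH_\ell$-orbit. Cover $F$ by
\begin{equation}\label{eq:cover}
U_0=F\setminus F_\infty\qquad\text{and}\qquad U_\infty=F\setminus F_0.
\end{equation}
In the classical topology, $F\to\ell$ is a fiber bundle over each orbit. So $U_0$ deformation retracts onto the preimage of a small closed disc about $0$, and the inclusion of $F_0$ in that preimage is a homotopy equivalence \cite{Durfee}. The same holds at $\infty$. By induction, all components of $U_0$ and $U_\infty$ are simply connected.

Form the graph whose vertices are these components and whose edges are the components of $U_0\cap U_\infty$. By van Kampen's theorem, each component of $F$ has the fundamental group of a component of this graph. That group is free, and $H_1(F;\Z)=0$ by (I), so it is trivial. A simply connected finite complex with free homology is homotopy equivalent to a CW complex with one cell for each element of a homogeneous basis of its homology \cite[Proposition~4C.1]{Hatcher}. By (I), these cells have even dimension.

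\medskip\noindent
{\sf Part (III):} Smoothness and the dimension follow from generic smoothness and equivariance, as in \cite{EWY}. Let $\mathcal O$ be the open orbit of $f(Z)$. Since $\pi_j(Y)=\pi_j(f(Z))$, the point $\pi_j(x)$ lies in $\pi_j(\mathcal O)$, the open orbit of this variety. The preimage of $\pi_j(\mathcal O)$ in $Z$ is $\sH\times^{\sH_\ell}F$. It contains $f^{-1}(\mathcal O)$ as a dense subset, because $Z$ is irreducible. Hence $f^{-1}(\ell\cap\mathcal O)$ is dense in $F$.

Suppose $\ell$ has type (G) or (U). If $\ell\cap\mathcal O$ is a single point $y$, then $F=F_y$. Otherwise (\ref{eq:unipotent}) is a dense open subset of $F$, and $y\in\mathcal O$. In both cases we conclude by induction.

Suppose $\ell$ has type (T) or (N), and take $\lambda$ as in part (I). Each component of $F$ has a dense open attracting set, which is a bundle over some component $E$ of $F^\lambda$. Let $Z_1$ be the component of $Z^\lambda$ containing $E$, and $C$ the component of $X^\lambda$ containing $f(Z_1)$. Then $E$ is a component of the fiber of $Z_1\to C$ over a point $y\in\{0,\infty\}$.

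We check that $y$ lies in the open $\sH_\lambda$-orbit of $f(Z_1)$. The set $\pi_j(f(Z_1))\cap\pi_j(\mathcal O)$ is open in the irreducible variety $\pi_j(f(Z_1))$ and contains $\pi_j(y)$. It is connected, $\sH_\lambda$-stable and contained in $\pi_j(\mathcal O)^\lambda$, so it is a single orbit by Lemma~\ref{lem:centralizer}. The $\sG_\lambda$-equivariant map $\pi_j|_C$ has finite fibers, so it is injective, as parabolic subgroups are connected. Thus $\sH_\lambda y$ is open in $f(Z_1)$.

By Lemma~\ref{lem:fixedBEM} and induction, $E$ has a dense open subset $\A^k$. The part of the attracting set over $\A^k$ is affine. Its coordinate ring $A$ is graded, and locally over $\A^k$ it is a polynomial ring in generators of positive degree. The graded pieces of $A_+/A_+^2$ are projective $\C[\A^k]$-modules, hence free by the Quillen-Suslin theorem. Lifting a homogeneous basis shows that $A$ is a polynomial ring. This gives the required affine space.
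\end{proof}

Part (I) passes to contractions of BEM varieties, such as the towers in which projective lines are replaced by larger flag varieties.

\begin{corollary}\label{cor:contract}
Let $f:Z\to\sG/\sP$ be an equivariant morphism from a smooth projective $\sH$-variety, where $\sP\supseteq\sB$. If there is a birational morphism $g:\bem\to Z$ over $\sG/\sP$, then every fiber of $f$ is Tate.
\end{corollary}
\begin{proof}
Let $Q_\sP$ be a reduced word for the longest element of the Weyl group of $\sP$. Then $\mathcal{BEM}^{Y_0,(Q_\sP,Q)}$ maps birationally to $Z\times_{\sG/\sP}X$, so we may assume $\sP=\sB$. A fiber $F$ of $f$ is pure by Theorem~\ref{thm:pure}. By the refined projection formula \cite[Proposition~8.1.1(c)]{Fulton}, the refined pullback along $g\times{\rm id}_S$ is a right inverse of the pushforward $\CH_*(g^{-1}(F)\times S)\to\CH_*(F\times S)$. So $\kappa_S(F)$ is a quotient of $\kappa_S(g^{-1}(F))$, which vanishes by Theorem~\ref{thm:main}(I). Apply Lemma~\ref{lem:criterion}.
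\end{proof}

\section{Cohomology rings and the ${\sf GL}_p\times{\sf GL}_q$ case}\label{sec:rings}

In this section cohomology has coefficients in $\Z$. For Bott-Samelson varieties, surjectivity of the restriction to a fiber was studied by M.~H\"arterich \cite{Haerterich} and V.~Shchigolev \cite{Shchigolev}. Descending from the open orbit gives the following.

\begin{theorem}\label{thm:onto}
Suppose the stabilizer in $\sH$ of a point of the open orbit in $X$ is connected. Then for every $Y_0$, $Q$ and $x$, the restriction map
\[H^*(\bem)\longrightarrow H^*(\varphi_Q^{-1}(x))\]
is surjective.
\end{theorem}
\begin{proof}
Write $F_x=\varphi_Q^{-1}(x)$. We use induction on the codimension of $\sH x$, for all $Q$ at once.

Suppose $\sH x$ is open. Since $\sH_x$ is connected and solvable, $\sH\to\sH x$ has a section over a Zariski open neighborhood $U$ of $x$. So $\varphi_Q^{-1}(U)\cong U\times F_x$. For a subvariety $W\subseteq F_x$, the class of the closure of $U\times W$ restricts to the class of $W$. As $F_x$ is smooth, these classes span $H^*(F_x)$ by Theorem~\ref{thm:main}(I).

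Otherwise, take a $j$-line $\ell$ as in Lemma~\ref{lem:ascent} and put $F_\ell=\varphi_Q^{-1}(\ell)$. Cover $F_\ell$ by $U_0$ and $U_\infty$ as in (\ref{eq:cover}), with $0=x$, and let $y\in\ell\setminus\{0,\infty\}$. By (\ref{eq:peel}) and induction, $H^*(\mathcal{BEM}^{Y_0,(j,Q)})$ surjects onto $H^*(F_\ell)$. By the Leray-Hirsch theorem, the first ring is generated over $H^*(\bem)$ by the pullback under $\varphi_{(j,Q)}$ of a class in $H^2(X)$ of degree one on $j$-lines. This class vanishes on the fiber over $y$. Hence $H^*(\bem)\to H^*(F_\ell)$ is surjective.

It remains to extend a given class $a\in H^{2k}(F_x)=H^{2k}(U_0)$ to $F_\ell$. By induction, some $b\in H^{2k}(\bem)$ has the same restriction to $F_y$ as $a$. The space $U_0\cap U_\infty$ is a bundle over $\C^*$ with fiber $F_y$, and $H^{2k-1}(F_y)=0$ by Theorem~\ref{thm:main}(I). By the Wang sequence, $H^{2k}(U_0\cap U_\infty)\to H^{2k}(F_y)$ is injective. So $a$ and $b|_{U_\infty}$ agree on the overlap, and the Mayer-Vietoris sequence provides the extension.
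\end{proof}

\begin{corollary}\label{cor:pq}
Let $(\sG,\sH)=({\sf GL}_{p+q},{\sf GL}_p\times{\sf GL}_q)$ and let $Y_0$ be a closed orbit. The integral cohomology ring of every fiber of $\varphi_Q$ is generated by the first Chern classes of the successive quotients of the $N+1$ tautological flags on $\bem$.
\end{corollary}
\begin{proof}
Each $\sH_x$ is the group of units of a matrix algebra, so it is connected. The orbit $Y_0$ is the product of the flag varieties of ${\sf GL}_p$ and ${\sf GL}_q$, and the successive quotients of its tautological flag are those of the two factors. By the Leray-Hirsch theorem, the stated classes generate $H^*(\bem)$. Now apply Theorem~\ref{thm:onto}.
\end{proof}

\begin{example}
Let $p=2$ and $q=1$, so that $\sH$ is the stabilizer of a line $E\subset\PP^2$ and a point $e\notin E$. Let $Y_0$ consist of the flags $(a,\overline{ae})$ with $a\in E$, and take $Q=(2,1,2)$. The fiber over a flag with point $b$ is the variety of pairs $(a,L)$, where $a\in E$ and $L$ is a line through $a$ and $b$. If $b\in E$, it is the union of the two curves $\{L=E\}$ and $\{a=b\}$, which meet in one point. The hyperplane classes pulled back along $a$ and along $L$ have degrees $(1,0)$ and $(0,1)$ on these curves, so they form a basis of $H^2$.\qed
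\end{example}

\begin{example}
The hypothesis of Theorem~\ref{thm:onto} cannot be omitted. For $({\sf GL}_3,{\sf SO}_3)$, let $Y_0$ consist of the points of the invariant conic together with their tangent lines, and take $Q=(1,2)$. The fiber over a general flag is the intersection of its line with the conic. This is a pair of points, whereas $\bem$ is connected.\qed
\end{example}

\begin{thebibliography}{99}

\bibitem{BE} D.~Barbasch and S.~Evens, \emph{$K$-orbits on Grassmannians and a PRV conjecture for real groups}, J. Algebra 167 (1994), 258--283.

\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{Bondarko} M.~V.~Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{Brosnan} P.~Brosnan, \emph{On motivic decompositions arising from the method of Bia\l ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

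\bibitem{DLP} C.~De~Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988), 15--34.

\bibitem{Durfee} A.~H.~Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem{EWY} L.~Escobar, B.~J.~Wyser and A.~Yong, \emph{$K$-orbit closures and Barbasch-Evens-Magyar varieties}, arXiv:1708.06663, version of May 2022.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gaussent} S.~Gaussent, \emph{The fibre of the Bott-Samelson resolution}, Indag. Math. 12 (2001), 453--468.

\bibitem{GS} H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. 478 (1996), 127--176.

\bibitem{GJL} W.~Graham, M.~Jeon and S.~J.~Larson, \emph{Irreducible characteristic cycles for orbit closures of a symmetric subgroup}, arXiv:2603.28392.

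\bibitem{Haerterich} M.~H\"arterich, \emph{The $T$-equivariant cohomology of Bott-Samelson varieties}, arXiv:math/0412337.

\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.

\bibitem{Knop} F.~Knop, \emph{On the set of orbits for a Borel subgroup}, Comment. Math. Helv. 70 (1995), 285--309.

\bibitem{Kraemer} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. 38 (1979), 129--153.

\bibitem{LR} S.~Larson and A.~Romanov, \emph{A categorification of the Lusztig-Vogan module}, arXiv:2203.09007.

\bibitem{Lecomte} F.~Lecomte, \emph{R\'ealisation de Betti des motifs de Voevodsky}, C. R. Math. Acad. Sci. Paris 346 (2008), 1083--1086.

\bibitem{LV} G.~Lusztig and D.~A.~Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983), 365--379.

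\bibitem{MS} J.~G.~M.~Mars and T.~A.~Springer, \emph{Hecke algebra representations related to spherical varieties}, Represent. Theory 2 (1998), 33--69.

\bibitem{Shchigolev} V.~Shchigolev, \emph{Bases of $T$-equivariant cohomology of Bott-Samelson varieties}, arXiv:1601.07146.

\bibitem{SVW} W.~Soergel, R.~Virk and M.~Wendt, \emph{Equivariant motives and geometric representation theory}, with an appendix by F.~H\"ormann and M.~Wendt, arXiv:1809.05480.

\bibitem{Totaro} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016), 2079--2133.

\bibitem{Virk} R.~Virk, \emph{Tate classes, equivariant geometry and purity}, arXiv:1507.07279.

\bibitem{Voevodsky} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton University Press, 2000, 188--238.

\end{thebibliography}
\end{document}
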